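# A short proof of the invariance of Bott-type Seiberg–Witten Floer homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Bott-type Seiberg–Witten Floer homology and cohomology of Wang and Ye, with arbitrary coefficients, are independent of the metric and the perturbation up to a shift of degree. A gauge condition which breaks the circle symmetry makes all rest points hyperbolic without changing the Seiberg–Witten equation. The inverse function theorem in the supremum norm then reduces the problem to continuation of a finite-dimensional Conley index.

## Table of Contents

1. Introduction
2. Preliminaries
3. Seiberg–Witten trajectories: a symmetry-breaking gauge
4. Index, transversality and orientation
5. Finite-dimensional approximation
6. Bott-type homology and cohomology
7. Invariance

## 1. Introduction

On a rational homology sphere the Seiberg–Witten equation always has a reducible solution. The Floer homology generated by the irreducible solutions can change when the Dirac operator at the reducible acquires a kernel. Wang and Ye [19] proposed to remove this dependence by dividing only by based gauges. The Chern–Simons functional then has finitely many critical circles and one critical point, and the chains on these form a Bott-type complex. Their main theorem [19, Theorem 8.1] says that its homology and cohomology are diffeomorphism invariants up to a shift. This is Theorem 7.1 below.

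The usual comparison map counts solutions of a time-dependent equation, whose reducible solution may have negative index. Wang and Ye remove that solution by a nonlocal spinor perturbation. This destroys the maximum principle and calls for a compactness and gluing theory for the new equation. The outcome in [19] is a chain map. Their proof that it induces an isomorphism needs a second perturbation, described in the preliminary version [18]. It is deferred in [19] and [20] to a third part, which we have not been able to locate.

**Earlier Work**

Invariance is known for several related theories: see Marcolli–Wang [14], Kronheimer–Mrowka [9] and Frøyshov [6]. The most economical argument is Manolescu's [13], which takes the Conley index of a finite-dimensional approximation as the definition. Identifying that index with a complex which counts trajectories is the subject of the monograph of Lidman and Manolescu [12].

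These two works are the closest to ours, and we owe them the plan of Section 5: approximate, continue the Conley index, and match trajectories by the inverse function theorem. For a comparison of Morse homology and the Conley index for flows on Hilbert space, see [8].

**The Symmetry-Breaking Gauge**

We require the mean of the $dt$-component of the connection to equal $i\xi(\phi)$, where $\xi$ is a nearly linear function of the spinor. This adds a drift along the circle orbits, and each critical circle becomes a sink and a source joined by two arcs. Modulo gauge no trajectory has changed. Hence the passage from the Bott-type complex to the Morse complex of the new flow is governed by one scalar ordinary differential equation.

The reducible is now a hyperbolic rest point like any other. Trajectories can therefore be perturbed in the space of *bounded* paths, where finite-dimensional approximation is a $C^1$-small perturbation. Compared with [12], we need no blow-up, no Lyapunov function for the approximate flows, and no identification of path spaces with moving ends. Compared with [9] and [19], we need no time-dependent equation and no gluing theorem for one.

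Drift along group orbits is familiar in equivariant dynamics [10], and the use of bounded paths is classical for ordinary differential equations [16]. Complexes with two generators for each circle occur in cascade homology [7] and in the $\mathcal S$-complexes of [2]. In [11], as in [19], a residual gauge symmetry is broken by perturbing the equation. We have not seen a gauge condition used for this purpose.

**What Is Assumed**

The theorem compares two given Bott-type complexes, so we take their construction as given and recall it in Section 2. The compactified moduli spaces which define the boundary operator enter only in Section 6, and only in dimensions zero and one. Beyond this we use standard elliptic theory, determinant lines, and the finite-dimensional Theorem 2.3. We use nothing from the invariance argument of [19], and no invariance theorem for another Floer theory.

## 2. Preliminaries

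Let $Y$ be a closed connected oriented 3-manifold with $b_1(Y)=0$, with a $spin^c$ structure and a base point $y_0$. We write connections as $a_0+b$, where $a_0$ is flat and $b$ is an imaginary 1-form. Let $\not\partial$ be the Dirac operator of $a_0$.

A *parameter* consists of a metric $h$, a holonomy perturbation $H$ and a real number $\lambda$. The Seiberg–Witten equation for $(a_0+b+f\,dt,\phi)$ on $Y\times\mathbb R$ is
$$
\dot b=*db+df+Q(\phi)-\nabla H(b),\qquad
\dot\phi=-\not\partial\phi-b\cdot\phi-(f+\lambda)\phi, \tag{2.1}
$$
where $Q$ is the usual quadratic term. Every gauge has the form
$$
e^{i\vartheta}(b,f,\phi)=(b-i\,d\vartheta,\ f-i\dot\vartheta,\ e^{i\vartheta}\phi)
$$
with $\vartheta$ real. For $f=0$, (2.1) is the downward gradient flow of the gauge invariant functional $\mathbf{cs}$, whose critical points are the *Seiberg–Witten points*. A *trajectory* is a solution with $f=0$ which converges at both ends, exponentially and with all derivatives.

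The gradient of a holonomy perturbation is a finite sum of terms $F(z,Ib(z))\,\omega$. Here $\omega$ is a smooth 1-form supported in a solid torus with disc coordinate $z$, the vector $Ib(z)$ lists the integrals of $b$ over the circles $S^1\times\{z\}$ of finitely many solid tori, and $F$ is smooth and bounded with all derivatives. Thus $\nabla H$ is uniformly bounded in $L^\infty$, and it obeys the usual Sobolev and Hölder estimates for composition operators.

Along a path which converges exponentially to Seiberg–Witten points, let $d\mathbf{SW}$ be the linearization of (2.1), and put
$$
G\vartheta=(-i\,d\vartheta,-i\dot\vartheta,i\vartheta\phi),\qquad
\mathcal F=(d\mathbf{SW},G^*):L^2_1\to L^2 .
$$
The spaces carry the weight $e^{\delta|t|}$ with $\delta>0$ small, and $L^2_1=\operatorname{im}G\oplus\ker G^*$.

**Definition 2.1.** A parameter is *generic* if the following hold.

1. There are finitely many gauge classes $\alpha$ of Seiberg–Witten points, and exactly one of them, $O$, is reducible. At each, the Hessian of $\mathbf{cs}$ is invertible on the orthogonal complement of the gauge directions.
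2. $\mathcal F$ is onto at every nonconstant trajectory.

These are the transversality conditions under which the complex of [19] is formed.

Let $S_\alpha$ be the set of representatives of $\alpha$ with $d^*b=0$. It is identified with the set of based gauge classes in $\alpha$, and is a circle $\{(b_\alpha,e^{i\theta}\phi_\alpha)\}$ unless $\alpha=O$. Put $\mu(\alpha)=\operatorname{ind}\mathcal F-1$, computed along a path from $\alpha$ to $O$. Then $\mu(O)=0$.

For $\alpha\ne\beta$, let $N(\alpha,\beta)$ be the space of trajectories from a chosen point of $S_\alpha$ to the class $\beta$, modulo time translation. It is a manifold of dimension $\mu(\alpha)-\mu(\beta)-1$. The based class of the endpoint defines $\pi_+:N(\alpha,\beta)\to S_\beta$. For $z\in S_\alpha$, we write $zu\in S_\beta$ for the endpoint of $u$ after $u$ has been rotated to start at $z$. Note that the circle acts freely on $N(O,\beta)$.

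Orientations of determinant lines are *coherent* if they are compatible with linear gluing [4], [17]. A coherent system amounts to an oriented formal unstable space $\Lambda_p$ for each limit $p$, that is, an oriented line with a parity. The kernel of a surjective operator from $p$ to $q$ is oriented by
$$\ker\oplus\,\Lambda_q=\Lambda_p .$$
In finite dimensions one can take for $\Lambda_p$ the actual unstable space [17, Appendix B].

The lines $\det\mathcal F$ are oriented gauge invariantly and coherently. We use coherence only for gluing at irreducible limits. We have $\ker\mathcal F=\mathbb R\dot u\oplus T_uN(\alpha,\beta)$, with a further summand $\mathbb R$, the rotation at the reducible end, if $\beta=O$. This orients $N(\alpha,\beta)$. Other coherent choices or ordering conventions introduce a sign for each irreducible class, which gives an isomorphic complex below. They may also reverse all $N(\alpha,O)$ or all $N(O,\beta)$; our proof allows for this.

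**Definition 2.2.** Let $C_j(S_\alpha)$ be the group of generalized cubical singular chains of [19, Section 7]. These compute ordinary homology and cohomology, and a map from a compact oriented manifold with corners defines such a chain. Put $C^{Bott}_m=\bigoplus_\alpha C_{m-\mu(\alpha)}(S_\alpha)$ and
$$
\partial_{Bott}\sigma=\partial\sigma+(-1)^j\sum_\beta\sigma\times\overline N(\alpha,\beta),\qquad \sigma\in C_j(S_\alpha),
$$
where the products are mapped to $S_\beta$ by $(z,u)\mapsto zu$. For an abelian group $\mathbf G$, the *Bott-type homology and cohomology* are those of $C^{Bott}_*\otimes\mathbf G$ and $\operatorname{Hom}(C^{Bott}_*,\mathbf G)$.

This is the operator of [19] up to the immaterial factor $(-1)^m$. The space $\overline N$ is the compactification by broken trajectories, a manifold with corners. If $\alpha,\beta$ are irreducible and it has dimension one, then
$$
\partial\overline N(\alpha,\beta)=-\sum_\gamma N(\alpha,\gamma)\times N(\gamma,\beta), \tag{2.2}
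$$
where $\gamma$ runs over the irreducible classes with $\mu(\gamma)=\mu(\alpha)-1$. Convergence $u_j\to(u,u')$ includes the following: for suitable representatives with $u(+\infty)=u'(-\infty)$ and suitable $T_j\to\infty$,
$$
u_j-u\to0\ \text{ on }(-\infty,T_j],\qquad u_j(\cdot+2T_j)-u'\to0\ \text{ on }[-T_j,\infty), \tag{2.3}
$$
uniformly with all derivatives.

Finally, a compact set is *isolating* for a flow if every complete orbit in it lies in its interior. Such a set has a homology Conley index $CH_*$, which we take with integer coefficients.

**Theorem 2.3.** *Consider smooth vector fields on a finite-dimensional vector space.*

1. *$CH_*$ is unchanged by a deformation during which the set remains isolating. Taking the product with a linear hyperbolic flow shifts its degree* [1].
2. *Suppose that the complete orbits in the set are finitely many hyperbolic rest points and orbits joining them. Suppose that each joining orbit lowers the unstable dimension, and that those which lower it by one are transverse and finite in number. Then their signed counts define a complex on the rest points, with homology $CH_*$* [3], [5], [15].

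In (2), the complex comes from the filtration by unstable dimension [5], and its entries are computed in [15]. The field need not be a gradient.

## 3. Seiberg–Witten trajectories: a symmetry-breaking gauge

Choose a smooth spinor $\psi$ and a real number $\varepsilon$, and put
$$
\xi(\phi)=\operatorname{Im}\langle\phi,\psi\rangle_{L^2}+\varepsilon\|\phi\|_{L^2}^2 .
$$
We call $(h,H,\lambda,\psi,\varepsilon)$ the *data*. A bar denotes the mean over $Y$. We supplement (2.1) by the gauge condition
$$
f=\eta+i\xi(\phi),\qquad \dot\eta+\bar\eta-d^*b=0. \tag{3.1}
$$
For $x=(b,\eta,\phi)$, the two together read
$$
\dot x+lx+c(x)=0, \tag{3.2}
$$
where
$$
\begin{aligned}
lx&=\bigl(-*db-d\eta,\ -d^*b+\bar\eta,\ (\not\partial+\kappa)\phi\bigr),\\
c(x)&=\bigl(\nabla H(b)-Q(\phi),\ 0,\ b\cdot\phi+(\eta+i\xi(\phi)+\lambda-\kappa)\phi\bigr).
\end{aligned}
$$
The real number $\kappa$ cancels in (3.2), and is chosen to make $\not\partial+\kappa$ invertible. The operator $l$ is self-adjoint, and elliptic up to the rank one term $\bar\eta$. It is invertible, because $l^2(b,\eta,0)=(\Delta b,\Delta\eta+\bar\eta,0)$ and $b_1(Y)=0$.

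Let $E$ be the space of triples $x$ of class $L^2_2(Y)$. Since $L^2_2$ is an algebra, $c:E\to E$ is smooth, and it is bounded with all derivatives on bounded sets. Moreover $dc(x)$ acts on $L^2_r$ for $0\le r\le2$, and is Lipschitz in $x$ on bounded sets.

Let $Z$ be the space of bounded continuous maps $\mathbb R\to E$, with the supremum norm. A *flow line* is a solution of (3.2) in $Z$.

We shall use two linear facts.

**(K)** For bounded $z$, the equation $\dot x+lx=z$ has a unique bounded solution $Kz$. The operator $K$ is convolution with the kernel which, for $\pm t>0$, is $\pm e^{-tl}$ on the positive or negative spectral subspace respectively. From $L^2_r$ to $L^2_{r+1/2}$ this kernel has norm $O(|t|^{-1/2}e^{-\delta|t|})$. Hence $K$ gains half a derivative on $Y$, uniformly in $t$.

**(W)** Suppose that $\partial_t+l+B(t):L^2_1\to L^2$ is an isomorphism on the cylinder, possibly after a linear condition is imposed at $t=0$. Then it remains one, with uniform bounds, for all weights $e^{\sigma(t)}$ with $\sup|\dot\sigma|$ small. Indeed, conjugation by the weight changes the operator by $\dot\sigma$.

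**Lemma 3.1.** *Along a compact smooth path of data, generic or not, all flow lines are smooth and uniformly bounded with all derivatives.*

*Proof.* By the interior $L^p$ and Schauder estimates for (3.2), a bound for $\sup|x|$ gives bounds for all derivatives. Each flow line has some such bound. After translating and passing to a limit, we may therefore assume that $|\phi|$ attains its supremum. The Weitzenböck formula on the cylinder and (2.1) give
$$
\tfrac12d^*d|\phi|^2+|\nabla_A\phi|^2+C^{-1}|\phi|^4\le C\bigl(|\phi|^2+|\phi||\nabla_A\phi|\bigr),
$$
where $A=a_0+b+f\,dt$ and $C$ depends only on the path of data. At the maximum this bounds $|\phi|$ uniformly.

Now $(\partial_t+l)(b,\eta,0)=(Q(\phi)-\nabla H(b),0,0)$ is uniformly bounded in $L^\infty$. By (K), $(b,\eta)$ is uniformly bounded in $L^2$ on each slice. The $L^p$ estimate then bounds it in $L^\infty$. ∎

For the rest of this section and in the next, the parameter is generic. Choose $\psi$ so that $r_\alpha=|\langle\phi_\alpha,\psi\rangle|>0$ for each irreducible $\alpha$, and take $|\varepsilon|<\min r_\alpha/\|\phi_\alpha\|^2$. The circle $S_\alpha$, with $\eta=0$, is invariant under (3.2). In a suitable angle its flow is
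$$
\dot\theta=-r_\alpha\sin\theta-\varepsilon\|\phi_\alpha\|^2. \tag{3.3}
$$
This has a sink $\alpha^0$ and a source $\alpha^1$. The function $k=d\xi_\phi(i\phi)$ is positive at $\alpha^0$, negative at $\alpha^1$ and zero at $O$.

A *lift* of a trajectory is a flow line gauge equivalent to it.

**Lemma 3.2.** *The lifts of a trajectory $u=(b,0,\phi)$ are the paths $e^{i\vartheta}u$ with $\vartheta=\vartheta_\perp+\theta(t)$, where $\vartheta_\perp$ is bounded, has mean zero, and*
$$
(-\partial_t^2+\Delta)\vartheta_\perp=-i\,d^*b,\qquad
\dot\theta=-\xi(e^{i\theta}e^{i\vartheta_\perp}\phi). \tag{3.4}
$$
*The function $\vartheta_\perp$ is unique. If $u$ starts at an irreducible $\alpha$, then exactly one solution $\theta_-$, modulo $2\pi$, gives a lift starting at $\alpha^0$, and the other lifts start at $\alpha^1$. If $u$ ends at an irreducible $\beta$, then exactly one solution $\theta_+$ gives a lift ending at $\beta^1$, and the other lifts end at $\beta^0$. Both $\theta_\pm$ depend smoothly on $u$ and $\varepsilon$.*

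*Proof.* The mean of (3.1) is $(\partial_t+1)\bar\eta=0$, so $\bar\eta=0$ on a flow line. This is the second equation of (3.4), and the mean zero part of (3.1) is the first. The first has a unique bounded solution, given by convolution with $\frac12\Delta^{-1/2}e^{-|t|\sqrt\Delta}$.

At an irreducible end, the second equation converges to (3.3). For large $|t|$ the sign of $\dot\theta$ is thus prescribed away from the zeros of (3.3), so every solution tends to a zero. Near a sink, on a far left half-line, the contraction principle gives exactly one solution which stays near the sink, and it depends smoothly on the coefficients. The same holds near a source on a far right half-line. ∎

Let $D=\partial_t+l+dc(x)$ be the linearization of (3.2) along a path $x$. In the variables $(b,f,\phi)$ it is $(d\mathbf{SW},\Gamma)$, where $\Gamma$ linearizes the gauge condition. Substitution gives
$$
\Gamma G\vartheta=i(-\partial_t^2+\Delta)\vartheta_\perp-i(\partial_t+1)\bigl(L\theta+d\xi(i\vartheta_\perp\phi)\bigr),\qquad L=\partial_t+k. \tag{3.5}
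$$

**Lemma 3.3.** *The rest points of (3.2) are $O$ and the points $\alpha^0,\alpha^1$. They are hyperbolic. Every flow line converges exponentially to rest points and is a lift of a trajectory.*

*Proof.* Let $p$ be one of the listed points. Suppose that $e^{\zeta t}w$ solves the complexified linearized equation, with $\zeta$ purely imaginary. Let $v$ be the $(b,\phi)$-component of $w$ and $f$ its $dt$-component. Then
$$
\zeta v+\operatorname{Hess}v=(df,-f\phi).
$$
The Hessian vanishes on the gauge directions, and is self-adjoint and invertible on their complement. So $v$ is a gauge direction.

If $p$ is irreducible, it follows that the solution is $G(e^{\zeta t}\vartheta)$. Then (3.5) gives $\vartheta_\perp=0$ and $(\zeta+1)(\zeta+k)\theta=0$, so $w=0$. At $O$ we may take $\theta=0$, but $f$ may contain an additional constant. The gauge condition again gives $\vartheta_\perp=0$, and it kills the constant since $\zeta+1\ne0$. Thus $l+dc(p)$ has no imaginary spectrum. By Fourier transformation, $D$ is invertible at $p$.

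Along a flow line $x$, the functional $\mathbf{cs}$ is bounded and has derivative $-\|\nabla\mathbf{cs}\|^2$. By Lemma 3.1, any sequence of translates towards an end subconverges to a lift of a constant trajectory. By Lemma 3.2 such a lift runs in some $S_\alpha$. Hence $x(t)$ approaches a single $S_\alpha$ at that end. If $\alpha\neq O$, the argument of $\langle\phi,\psi\rangle$ satisfies (3.3) up to $o(1)$, and so it converges to a zero. In all cases $x$ converges to a listed point $p$.

The difference $w=x-p$ satisfies $(\partial_t+l+dc(p)+B(t))w=0$ with $B(t)\to0$. Cut off $w$ and $B$ to a far half-line. The resulting operator is invertible and the right-hand side has compact support. By (W), applied with the weights $e^{\pm\delta|t|}$, the function $w$ decays exponentially. So do its derivatives, by interpolation. Since $\xi$ vanishes at rest points, $f$ decays as well, and the temporal form of $x$ is a trajectory. ∎

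## 4. Index, transversality and orientation

Assign to the rest points the degrees $|O|=0$ and $|\alpha^i|=\mu(\alpha)+i$. By Lemma 3.3, $D$ is Fredholm along any path which converges exponentially to rest points, and small weights do not affect it.

**Lemma 4.1.** *Along paths from $p$ to $q$ we have $\operatorname{ind}D=|p|-|q|$. There is an isomorphism $\det D\cong\det L\otimes\det\mathcal F$, continuous in the path and compatible with gluing at irreducible rest points. At a nonconstant flow line there is an exact sequence*
$$
0\to\ker L\to\ker D\to\ker\mathcal F\to\operatorname{coker}L\to\operatorname{coker}D\to0. \tag{4.1}
$$

*Proof.* Use the weight $e^{\delta|t|}$ throughout. In the splitting $\operatorname{im}G\oplus\ker G^*$, the operator $D$ has the diagonal blocks $\Gamma G$ and $d\mathbf{SW}|_{\ker G^*}$. By (3.5), the first has the kernel and cokernel of $L$. The second has those of $\mathcal F$.

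The off-diagonal block $d\mathbf{SW}\circ G$ is multiplication by the error in the Dirac equation. It is compact, and it vanishes at solutions. Scaling it to zero makes $D$ triangular. This gives the isomorphism, the sequence (4.1), and $\operatorname{ind}D=\operatorname{ind}L+\operatorname{ind}\mathcal F$.

At an irreducible limit $G^*G$ is invertible without weights. Its inverse on a glued path is therefore bounded independently of the length of the neck. So the projection $G(G^*G)^{-1}G^*$ commutes with splicing up to an error tending to zero, and linear gluing respects the triangular form.

From $\alpha^i$ to $\beta^j$ the scalar operator $L$ has index $i-j$, and it is injective or surjective. Because of the weight, $O$ counts as $i=0$ at $-\infty$ and as $j=1$ at $+\infty$. From $\alpha^i$ to $O$ we obtain $\operatorname{ind}D=(i-1)+(\mu(\alpha)+1)=|\alpha^i|$. Additivity of the index gives the general case. ∎

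By the lemma, we can orient the operators $D$ coherently by
$$
\Lambda_{\alpha^0}=\Lambda_\alpha,\qquad \Lambda_{\alpha^1}=\mathbb R\oplus\Lambda_\alpha, \tag{4.2}
$$
where $\Lambda_\alpha$ belongs to $\mathcal F$ and $\mathbb R$ is the unstable space of $L$. The orientation of this $\mathbb R$, the same for all $\alpha$, and that of $\Lambda_O$ are chosen in the next proof. A flow line with $D$ onto and of index one has sign $+1$ if $\dot x$ is positive in $\ker D$, and sign $-1$ otherwise.

For irreducible $\alpha\ne\beta$, choose parametrizations of the elements of $N(\alpha,\beta)$ smoothly, and define
$$
g:N(\alpha,\beta)\to\mathbb R/2\pi\mathbb Z,\qquad g(u)=\theta_-(0)-\theta_+(0).
$$
Its zeros correspond to the flow lines from $\alpha^0$ to $\beta^1$.

**Proposition 4.2.** *For almost every small $\varepsilon$, each nonconstant flow line lowers the degree. At those which lower it by one, $D$ is onto. Up to translation they are as follows, where $\alpha,\beta$ are irreducible.*

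1. *There are two from $\alpha^1$ to $\alpha^0$, with opposite signs.*
2. *If $\mu(\alpha)-\mu(\beta)=1$, each $u\in N(\alpha,\beta)$ gives one from $\alpha^0$ to $\beta^0$ with sign $\operatorname{sgn}u$, and one from $\alpha^1$ to $\beta^1$ with sign $-\operatorname{sgn}u$.*
3. *If $\mu(\alpha)-\mu(\beta)=2$, each zero of $g$ gives one from $\alpha^0$ to $\beta^1$, with the sign of $dg$.*
4. *If $\mu(\alpha)=1$, each $u\in N(\alpha,O)$ gives one from $\alpha^0$ to $O$ with sign $\operatorname{sgn}u$. If $\mu(\beta)=-2$, each circle in $N(O,\beta)$ gives one from $O$ to $\beta^1$ with sign $s_O\deg\pi_+$. Here $s_O=\pm1$ is a constant.*

*Proof.* Put $\nu(t)=\exp\int_0^tk$, so that $\nu L\theta=\partial_t(\nu\theta)$. Differentiating (3.4) gives $L\,\partial_\varepsilon\theta_\pm=-\|\phi\|^2$. With $\nu$ computed along the respective lifts,
$$
\partial_\varepsilon g=-\int_{-\infty}^0\nu\|\phi\|^2dt-\int_0^\infty\nu\|\phi\|^2dt<0 .
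$$
By Sard's theorem, $0$ is a regular value of every $g$ for almost all $\varepsilon$. In particular $g$ has no zero when $\dim N(\alpha,\beta)=0$.

A nonconstant trajectory lowers $\mu$ by at least one, and by at least two if it starts at $O$. So its lifts lower the degree, the only possible exception having just been excluded. Lemmas 3.2 and 3.3 now give the list. It remains to check surjectivity and signs.

(1) Both arcs are lifts of a constant trajectory, at which $\mathcal F$ is invertible. Here $L$ is onto. Its kernel is spanned by $\dot\theta$, which has opposite signs on the two arcs.

(2) Here $L$ is invertible, so $D$ is onto and $\ker D\cong\ker\mathcal F$. The minus sign comes from moving $\dot u$ past the summand $\mathbb R$ in (4.2).

(3) Here $\operatorname{coker}L$ is a line, detected by pairing with $\nu$. Let $v\in T_uN(\alpha,\beta)$. Differentiating the lifts given by $\theta_\pm$ in the direction $v$ yields solutions $w_\pm$ of $Dw=0$ which decay at $\pm\infty$. They satisfy
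$$w_--w_+=dg(v)\,G(\nu^{-1}).$$
Let $\chi(t)$ be a cut-off function rising from $0$ to $1$. Then $w_--dg(v)G(\chi\nu^{-1})$ decays at both ends and represents $v$ in $\ker\mathcal F$. Its image in $\operatorname{coker}L$ is
$$-dg(v)\int\nu L(\chi\nu^{-1})\,dt=-dg(v).$$
By (4.1), $D$ is onto, and the sign is that of $dg$ times a universal constant. We orient $\mathbb R$ in (4.2) so that this constant is $1$.

(4) Again $\operatorname{coker}L$ is detected by $\nu$. The space $\ker\mathcal F$ is spanned by $\dot u$ and the class of $G\chi$, where now $\chi(t)$ is $0$ near the irreducible end and $1$ near the reducible end. The image of the latter is $\int\partial_t(\nu\chi)\,dt$. This is positive if the reducible end is $+\infty$, and negative otherwise. Hence $D$ is onto. By compatibility with gluing at irreducible points, the signs are as stated up to one constant for each of the two families. We choose $\Lambda_O$ to make the first constant $1$. ∎

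We call the data *regular* if the parameter is generic and $\psi,\varepsilon$ are as above.

## 5. Finite-dimensional approximation

Fix a smooth path of data indexed by $s\in[0,1]$. Identify the spinor bundles along the path, so that $E$ is a fixed Hilbert space. By Lemma 3.1, there is a closed ball $\mathbb B\subset E$ about the origin such that all flow lines lie in the ball of half its radius.

Let $V_n$ be the span of the eigenvectors of $l$ with eigenvalue in $[-n,n]$, and let $P_n$ be the $L^2$ projection onto it. Put $P_\infty=1$. More generally, an *$n$-cutoff* is an operator $0\le P\le1$ which is diagonal in an orthonormal eigenbasis of $l$ and equals $1$ on $V_n$. The bounded solutions of
$$
\dot x+lx+Pc(x)=0 \tag{5.1}
$$
are the zeros of the map $\Phi_P(x)=x+KPc(x)$ on $Z$. The formula for the kernel of $K$ gives
$$
\|K-KP\|_{Z\to Z}\le C/n. \tag{5.2}
$$
Thus $\Phi_P\to\Phi_1$ in $C^1$, uniformly on bounded sets. If $P$ projects onto a finite-dimensional space $V$, bounded solutions lie in $V$, where (5.1) is an ordinary differential equation.

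**Lemma 5.1.** *Let $s_j\to s$ and $n_j\to\infty$, with $\kappa$ fixed near $s$. Let $x_j:\mathbb R\to\mathbb B$ solve (5.1) for the data $s_j$ and an $n_j$-cutoff. Then a subsequence converges in $E$, locally uniformly in $t$, to a flow line for the data $s$.*

*Proof.* The estimates in (K) are uniform near $s$. So $x_j=-KPc(x_j)$ is bounded in $L^2_{5/2}$, and $\dot x_j$ is bounded in $L^2_1$. Apply the theorems of Rellich and Arzelà–Ascoli. The limit solves (3.2), since $(1-P)c(x_j)\to0$ in $L^2$. ∎

The next lemma is Manolescu's continuation argument [13], in our gauge.

**Lemma 5.2.** *For each $s$ and all large $n$, the set $\mathbb B\cap V_n$ is isolating for (5.1) with $P=P_n$. Up to a shift, its Conley homology $CH_*$ is independent of $n$, $\kappa$ and $s$.*

*Proof.* For large $n$, any $n$-cutoff and all data near $s$, no complete solution in $\mathbb B$ touches $\partial\mathbb B$. Otherwise translation and Lemma 5.1 would give a flow line which touches it.

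Let $V\subset V'$ be finite-dimensional $l$-invariant spaces containing such a $V_n$. On $V'$, deform $P_{V'}$ linearly to $P_V$. The ball remains isolating. Next replace $P_Vc(x)$ by $P_Vc(P_Vx+r(x-P_Vx))$, and let $r$ decrease from $1$ to $0$. The bounded solutions lie in $V$ and do not change. The final flow is the product of the flow on $V$ with a linear hyperbolic flow. By Theorem 2.3(1), $V$ and $V'$ give the same homology up to a shift.

This proves independence of $n$. It also proves independence of $\kappa$: the spaces $V_n$ for one value of $\kappa$ are invariant for every other value, and the vector field $P_V(l+c)$ does not involve $\kappa$.

Finally, choose a large $n$ such that $\pm n$ are not eigenvalues at $s$. Near $s$, the space $V_n$ and its vector field vary continuously, and the ball remains isolating. So $CH_*$ is locally constant up to a shift, and $[0,1]$ is connected. ∎

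**Proposition 5.3.** *For regular data, only finitely many flow lines, up to translation, lower the degree by one. Their signed counts $n(p,q)$ define a complex*
$$
C_*=\bigoplus_p\mathbb Zp,\qquad \partial_Mp=\sum_{|q|=|p|-1}n(p,q)\,q,
$$
*whose homology is $CH_*$ up to a shift.*

*Proof.* We show that for large $n$ this is the complex of Theorem 2.3(2) on $\mathbb B\cap V_n$.

*Step 1: flow lines persist.* Let $x$ be a rest point, or a flow line which lowers the degree by one and has $\dot x(0)\ne0$. Put $B=dc(x)$ and
$$Z_x=\{w\in Z:\ \langle w(0),\dot x(0)\rangle_{L^2}=0\}.$$
We claim that $d\Phi_1=1+KB:Z_x\to Z$ is an isomorphism.

Under the same condition on $w(0)$, the operator $D:L^2_1\to L^2$ is an isomorphism, by Lemma 3.3 and Proposition 4.2. By (W) it remains one for the weights $e^{-\delta|t-t_0|}$, uniformly in $t_0$. Bounded functions have finite norm for these weights, so $1+KB$ is injective on $Z_x$. Also, for $z\in Z$, the equation $Dw=-Bz$ has a solution with $\|w(t_0)\|_{L^2}$ bounded independently of $t_0$. Then $w=-KB(z+w)$, and four applications of (K) give $w\in Z$. Now $(1+KB)(z+w)=z$. Subtracting a multiple of $\dot x$ puts $z+w$ in $Z_x$. This proves the claim.

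By (5.2) and the inverse function theorem, there is a ball about $x$ in $x+Z_x$, of radius independent of $n$, in which $\Phi_{P_n}$ has exactly one zero $x_n$ for each large $n\le\infty$. Moreover $x_n\to x$ in $Z$.

For a rest point $p$, uniqueness and translation invariance show that $p_n$ is constant. Choose small disjoint closed balls $U_p\subset E$ about the rest points, so that $p_n$ is the only complete solution in $U_p$. A solution which stays in $U_p$ on a half-line converges to $p_n$, since every limit of its translates stays in $U_p$ for all time. In particular, if $x$ runs from $p$ to $q$, then $x_n$ runs from $p_n$ to $q_n$.

*Step 2: nothing else appears.* Let $y_j$ be complete solutions in $\mathbb B$ for $P_{n_j}$, other than the points $p_{n_j}$. Here $n_j\to\infty$, and $n_j=\infty$ is allowed. We pass to subsequences freely. Translate so that $y_j(0)\notin\bigcup U_p$. By Lemma 5.1, $y_j$ converges locally to a nonconstant flow line $x$. Let $q$ be its endpoint, and choose $T$ so that $x(t)\in\operatorname{int}U_q$ for $t\ge T$.

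Either $y_j$ stays in $U_q$ after time $T$, or it first reaches $\partial U_q$ at times $t_j\to\infty$. In the second case $y_j(\cdot+t_j)$ converges to a nonconstant flow line starting at $q$, and we repeat the argument. The degree drops each time, so the process stops. The same applies in negative time.

We conclude that $y_j$ joins rest points $p_{n_j}$ and $q_{n_j}$, where $p$ and $q$ are now the ends of a chain of $m\ge1$ nonconstant flow lines. Hence $|p|-|q|\ge m$.

If $|p|-|q|=1$, then $m=1$, and $y_j$ stays in $U_p$ or $U_q$ outside a fixed interval. The convergence $y_j\to x$ is then uniform on $\mathbb R$. Otherwise translates would converge to a flow line in $U_p$ or $U_q$ other than the rest point. After translations tending to zero we have $y_j\in x+Z_x$, and so $y_j=x_{n_j}$ by Step 1.

Taking $n_j=\infty$ proves the finiteness assertion. Taking $n_j$ finite shows that, for large $n$, the $p_n$ are the only rest points in $\mathbb B$, and every other complete orbit in $\mathbb B$ joins two of them and lowers the degree. Those which lower it by one are exactly the $x_n$. They are distinct orbits, since they converge uniformly to distinct orbits.

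*Step 3: indices and signs.* Since $dc(x)$ is bounded on $L^2_1$, the operator $(1-P_n)dc(x):L^2_1\to L^2$ has norm $O(1/n)$. Hence
$$\partial_t+l+P_n\,dc(x_n)\longrightarrow D$$
in operator norm. The operator on the left is triangular for $V_n\oplus V_n^\perp$. Its diagonal blocks are the linearization of the flow on $V_n$ and the invertible operator $\partial_t+l$ on $V_n^\perp$. Therefore $p_n$ is hyperbolic and $x_n$ is transverse.

For each $p$, apply the same approximation to $\partial_t+l+\chi(t)\,dc(p)$, where $\chi$ falls from $1$ to $0$. Its index is $|p|$ plus a constant, and its determinant line can serve as $\Lambda_p$. After approximation, these become the dimension and determinant of the unstable space of $p_n$, relative to the negative space of $l|_{V_n}$. Linear gluing commutes with small deformations and with the removal of the invertible block. So unstable dimensions agree with degrees up to a common shift, and the $\Lambda_p$ orient the unstable spaces in such a way that $x_n$ has the sign of $x$. Theorem 2.3(2) completes the proof. ∎

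## 6. Bott-type homology and cohomology

Let the data be regular. We compare $C^{Bott}_*$ with $C_*$ by an explicit chain map. In this section $\alpha,\beta,\gamma$ are irreducible, and the trajectories in $N(\alpha,\beta)$ start at $\alpha^0$. For a 1-chain $\sigma$ in a circle, let $\operatorname{ang}\sigma\in\mathbb R$ be its total change of angle.

If $u\in N(\alpha,\beta)$ and $g(u)\ne0$, the lift $e^{i\vartheta}u$ which starts at $\alpha^0$ ends at $\beta^0$. Put
$$
\tau(u)=\vartheta(y_0,-\infty)-\vartheta(y_0,+\infty).
$$
Then $\pi_+(u)=e^{i\tau(u)}\beta^0$. In particular $\tau$ is defined on all zero-dimensional spaces $N(\alpha,\beta)$.

When $\mu(\alpha)-\mu(\beta)=2$, let $\sum'$ denote the sum over the pairs $(u,u')$ in (2.2), weighted by $\operatorname{sgn}u\operatorname{sgn}u'$. Note that $\sum'1=0$.

**Lemma 6.1.** *If $\mu(\alpha)-\mu(\beta)=2$, then*
$$
2\pi\,n(\alpha^0,\beta^1)=\operatorname{ang}\overline N(\alpha,\beta)+{\sum}'\bigl(\tau(u)+\tau(u')\bigr).
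$$

*Proof.* A solution of the scalar equation in (3.4) which enters a small interval about a sink stays there as long as the equation is close to (3.3). Hence $\tau$ is continuous away from the zeros of $g$. When $g$ increases through zero, $\theta_-$ passes from below $\theta_+$ to above it. Its limit at $+\infty$ then moves to the next sink, and $\tau$ jumps by $-2\pi$. By Proposition 4.2(3), the jumps add up to $-2\pi\,n(\alpha^0,\beta^1)$.

Now let $u_j\to(u,u')$. Since $\vartheta_\perp$ is given by convolution with an integrable kernel, both $\vartheta_\perp$ and the scalar equation converge in the sense of (2.3). So the solution $\theta_-$ for $u_j$ converges to that for $u$ on left half-lines. Since $g(u)\ne0$, it enters a small interval about a sink of the juncture, and stays there along the neck. After translation by $2T_j$, it therefore converges to the unique solution for $u'$ issuing from that sink. Since $g(u')\ne0$, it is finally trapped at the same sink as that solution. Thus $\tau(u_j)\to\tau(u)+\tau(u')$.

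The signed sum of the boundary values of $\tau$ equals $\operatorname{ang}\overline N(\alpha,\beta)$ plus the jumps. By (2.2), this is the assertion. ∎

**Proposition 6.2.** *For every abelian group $\mathbf G$, the Bott-type homology and cohomology are isomorphic to those of $C_*\otimes\mathbf G$ and $\operatorname{Hom}(C_*,\mathbf G)$.*

*Proof.* For each $z\in S_\alpha$ choose $a(z)\in\mathbb R$ with $z=e^{ia(z)}\alpha^0$, and extend $a$ linearly to 0-chains. For a point $z$ and a 1-chain $\sigma$ in $S_\alpha$, put
$$
\begin{aligned}
\rho(z)&=\alpha^0+\sum_{\mu(\gamma)=\mu(\alpha)-1}\ \sum_{u\in N(\alpha,\gamma)}\operatorname{sgn}u\ \frac{a(z)+\tau(u)-a(zu)}{2\pi}\ \gamma^1,\\
\rho(\sigma)&=\frac{\operatorname{ang}\sigma-a(\partial\sigma)}{2\pi}\ \alpha^1 .
\end{aligned}
$$
Put $\rho(O)=O$, and let $\rho$ vanish on chains of higher dimension. The coefficients are integers. They are unchanged by subdivision and vanish on degenerate cubes. So we obtain a surjective homomorphism $\rho:C^{Bott}_*\to C_*$ of degree zero.

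Let $\partial'$ be $\partial_M$ with the sign $s_O$ of Proposition 4.2 replaced by $1$. We check that $\rho\,\partial_{Bott}=\partial'\rho$.

On chains of dimension at least two both sides vanish, since $\operatorname{ang}$ vanishes on boundaries. On $O$ the identity is Proposition 4.2(4).

For a 1-chain $\sigma$ in $S_\alpha$, only the generators $\gamma^1$ can occur. Multiplied by $2\pi$, the coefficient of $\gamma^1$ in $\rho\,\partial_{Bott}\sigma$ is
$$
\sum_u\operatorname{sgn}u\,\Bigl[a(\partial\sigma)-a((\partial\sigma)u)-\operatorname{ang}\sigma+a((\partial\sigma)u)\Bigr]
=n(\alpha^1,\gamma^1)\bigl(\operatorname{ang}\sigma-a(\partial\sigma)\bigr),
$$
as required.

For a point $z\in S_\alpha$, the coefficients of $\gamma^0$ and $O$ agree by Proposition 4.2(2) and (4). Multiplied by $2\pi$, the coefficient of $\beta^1$ in $\rho\,\partial_{Bott}z$ is
$$
{\sum}'\bigl(a(zu)+\tau(u')-a(zuu')\bigr)+\operatorname{ang}\overline N(\alpha,\beta)+{\sum}'a(zuu'),
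$$
and in $\partial'\rho(z)$ it is
$$
2\pi\,n(\alpha^0,\beta^1)-{\sum}'\bigl(a(z)+\tau(u)-a(zu)\bigr).
$$
These agree by Lemma 6.1, because $\sum'1=0$.

Since $\rho$ is onto, $\partial'^2=0$. If $s_O=-1$, comparison with $\partial_M^2=0$ gives $n(\alpha^0,O)\,n(O,\beta^1)=0$ for all $\alpha,\beta$. So either all the second factors vanish and $\partial'=\partial_M$, or all the first factors vanish and $O\mapsto-O$ carries $\partial'$ to $\partial_M$. In every case $(C_*,\partial')\cong(C_*,\partial_M)$.

Finally, $\rho$ preserves the finite filtrations by $\mu$. On the graded piece belonging to a circle it is the map $C_*(S_\alpha)\to\mathbb Z\alpha^0\oplus\mathbb Z\alpha^1$, which sends a point to $\alpha^0$ and the fundamental cycle to $\alpha^1$. This induces isomorphisms in homology and cohomology with any coefficients, as does the corresponding map for $O$. The five lemma finishes the proof. ∎

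## 7. Invariance

**Theorem 7.1.** *Let $Y$ be a rational homology sphere with a $spin^c$ structure. Let $(h_\pm,H_\pm,\lambda_\pm)$ be generic parameters, and denote their Bott-type Seiberg–Witten Floer homology and cohomology by $FH^\pm_*$ and $FH_\pm^*$. There is an integer $m$ such that*
$$
FH^-_j(\mathbf G)\cong FH^+_{j+m}(\mathbf G),\qquad FH_-^j(\mathbf G)\cong FH_+^{j+m}(\mathbf G)
$$
*for all $j$ and all abelian groups $\mathbf G$. Consequently, up to shifting isomorphisms, these groups are diffeomorphism invariants of the oriented manifold $Y$ with its $spin^c$ structure.*

*Proof.* Extend both parameters to regular data, and let $C^\pm_*$ be the complexes of Proposition 5.3. Join the two sets of data by linear interpolation. Lemma 5.2 requires no genericity along this path. Together with Proposition 5.3, it gives an integer $m$ with
$$H_j(C^-_*)\cong H_{j+m}(C^+_*)\quad\text{for all }j.$$
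Finitely generated free complexes over $\mathbb Z$ with isomorphic homology are chain homotopy equivalent. Proposition 6.2 now gives both isomorphisms for every $\mathbf G$.

The complex $C_*$ does not involve the base point $y_0$, so the groups do not depend on it either. A diffeomorphism which preserves the orientation and the $spin^c$ structure carries a generic parameter and its complex to another such pair. This proves the last assertion. ∎

## References

[1] C. Conley, *Isolated invariant sets and the Morse index*, CBMS Regional Conf. Ser. Math. 38, Amer. Math. Soc., 1978.

[2] A. Daemi and C. Scaduto, *Equivariant aspects of singular instanton Floer homology*, arXiv:1912.08982.

[3] A. Floer, *Witten's complex and infinite dimensional Morse theory*, J. Differential Geom. 30 (1989), 207–221.

[4] A. Floer and H. Hofer, *Coherent orientations for periodic orbit problems in symplectic geometry*, Math. Z. 212 (1993), 13–38.

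[5] R. Franzosa, *The connection matrix theory for Morse decompositions*, Trans. Amer. Math. Soc. 311 (1989), 561–592.

[6] K. A. Frøyshov, *Monopole Floer homology for rational homology 3-spheres*, Duke Math. J. 155 (2010); arXiv:0809.4842.

[7] M. Hutchings and J. Nelson, *Axiomatic $S^1$ Morse–Bott theory*, arXiv:1711.09996.

[8] M. Izydorek, T. O. Rot, M. Starostka, M. Styborski and R. Vandervorst, *Homotopy invariance of the Conley index and local Morse homology in Hilbert spaces*, arXiv:1612.05524.

[9] P. B. Kronheimer and T. S. Mrowka, *Monopoles and three-manifolds*, Cambridge Univ. Press, 2007.

[10] M. Krupa, *Bifurcations of relative equilibria*, SIAM J. Math. Anal. 21 (1990), 1453–1486.

[11] J. Li, *Multi-framed real monopole Floer theory*, arXiv:2606.28596.

[12] T. Lidman and C. Manolescu, *The equivalence of two Seiberg–Witten Floer homologies*, Astérisque 399 (2018); arXiv:1603.00582.

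[13] C. Manolescu, *Seiberg–Witten–Floer stable homotopy type of three-manifolds with $b_1=0$*, Geom. Topol. 7 (2003), 889–932.

[14] M. Marcolli and B.-L. Wang, *Equivariant Seiberg–Witten Floer homology*, Comm. Anal. Geom. 9 (2001); arXiv:dg-ga/9606003.

[15] C. McCord, *The connection map for attractor-repeller pairs*, Trans. Amer. Math. Soc. 307 (1988), 195–203.

[16] K. J. Palmer, *Exponential dichotomies and transversal homoclinic points*, J. Differential Equations 55 (1984), 225–256.

[17] M. Schwarz, *Morse homology*, Progr. Math. 111, Birkhäuser, 1993.

[18] G. Wang and R. Ye, *Bott-type and equivariant Seiberg–Witten Floer homology I*, arXiv:dg-ga/9701010.

[19] G. Wang and R. Ye, *Equivariant and Bott-type Seiberg–Witten Floer homology: Part I*, arXiv:math/9901058.

[20] R. Ye, *Equivariant and Bott-type Seiberg–Witten Floer homology: Part II*, arXiv:math/9901059.
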